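\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\va}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Global existence and uniqueness for the radial viscous shallow water system with arbitrary bounded density and effective velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes equations in $\R^N$, $N\geq2$, with viscosity proportional to the density and pressure $a\rho^\gamma$. We assume only that the initial density and the initial effective velocity are radial and bounded. Thus the data may be large, discontinuous, vanish on open sets and have no limit at infinity, and the momentum is in general only in $\mathrm{bmo}^{-1}$. We prove global existence, uniqueness and continuous dependence for every $\gamma>1$ if $N=2$, and for $1<\gamma\leq N/(N-2)$ if $N\geq3$. The density is positive and Lipschitz at every positive time. For all larger $\gamma$ there is a unique maximal solution, which can break down only by blow-up of the density at the origin and which extends to a global weak solution. This removes the integrability and non-vacuum assumptions from a theorem of Haspot and settles the uniqueness question left open in his paper.
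\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv(\rho D(u))+\n P(\rho)=0
\end{cases}
\end{equation}
in $\R^N$, $N\geq 2$. The unknowns are the density $\rho\geq0$ and the velocity $u$, $D(u)$ is the symmetric part of $\n u$, and $P(\rho)=a\rho^\gamma$ with $a>0$. After a dilation of $(t,x)$ we take $2\mu=1$.

We write $r=|x|$ and $\hat x=x/r$. A vector field is called radial if it has the form $f(r)\hat x$, and we identify it with $f$ when convenient. If $u$ is radial, then $\n u$ is symmetric and
\begin{equation}\label{geom}
|\n u|^2=|\p_ru|^2+(N-1)|u|^2/r^2 .
\end{equation}
Let $v=u+\n\ln\rho$ be the effective velocity, which underlies the entropy of Bresch and Desjardins \cite{BD}, and let $D_t=\p_t+u\cdot\n$. Smooth radial solutions with positive density satisfy
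\begin{equation}\label{uv}
\rho D_tu=\dv(\rho\n u)-\n P,\qquad D_tv=P'(\rho)(u-v),\qquad \n P=\rho P'(\rho)(v-u).
\end{equation}
The conservative form of these equations keeps a meaning in the presence of vacuum:
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho-\D\rho+\dv(\rho v)=0,\\
\p_t(\rho v)+\dv(m\otimes v)+\n P(\rho)=0,\qquad m=\rho v-\n\rho .
\end{cases}
\end{equation}
Subtracting the gradient of the first line from the second gives, for the momentum $m=\rho u$,
\begin{equation}\label{mom}
\p_tm-\D m+\dv(m\otimes v)+\n P(\rho)=0 .
\end{equation}

If $\rho_0$ and $v_0$ are bounded, then $m_0=\rho_0v_0-\n\rho_0$ lies in the space $\mathrm{bmo}^{-1}$ of Koch and Tataru \cite{KT}. Haspot \cite[Theorem 2]{H} introduced this setting. For $N=2,3$, $\gamma\geq2$ and radial data, he constructed local weak solutions whose density becomes Lipschitz at once, assuming $v_0\in L^1$ or $1/\rho_0\in L^\infty$. He obtained a global weak solution when $N=2$ and
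$$1/\rho_0\in L^\infty,\qquad \rho_0-1,\ v_0\in L^2,\qquad u_0,\ v_0\in L^1 .$$
These conditions imply $\n\rho_0\in L^1$, so they exclude jumps. Uniqueness was left open.

Much has since been proved for more regular radial data of finite energy. Chen, Zhang and Zhu \cite{CZZ} obtained global regular solutions in $\R^2$, and in $\R^3$ for $1<\gamma<3$. Huang, Meng and Zhang \cite{HMZ} treated the problem in a ball. Lei and Liang \cite{LL} reached $\gamma=3$ in dimension three, and even $\gamma\leq3+\eta$ with $\eta$ depending on the data; see also Huang and Meng \cite{HM}. In the same range, \cite{LL} constructs weak solutions with vacuum and shows that the vacuum disappears after a finite time. This requires, among other things, $\rho_0-1\in L^2$ and $\n\rho_0^{1/s}\in L^s$ for some $s>N$. Finite energy weak solutions go back to \cite{GJX} in the radial case and to \cite{LX,VY} in general. All these works need $\n\sqrt{\rho_0}\in L^2$, and they give uniqueness only for regular solutions.

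We show that boundedness of $\rho_0$ and $v_0$ alone gives global existence and uniqueness. The proof has three main ingredients.

The first is the pointwise estimate $\rho|u|^p\leq C_pt^{-p/2}$ for all finite $p$, which needs no lower bound on $\rho$. It plays the role of Hamilton's gradient estimate \cite{Ham} for the heat equation.

The second is a uniformly local version of the energy and BD estimates. As for incompressible flows \cite{Z}, we localize at a large scale. An ordinary cut-off produces a cubic flux that we cannot control, so our cut-off depends on the velocity: a particle is counted whenever it is fast enough to reach the region under study. We then use moments of $u$ and $v$ together with the last term of \eqref{geom}. That step is close to the arguments of \cite{LL,HM}.

The third is a uniqueness proof based on the primitives of $\rho$ and $\rho v$ and on the mass coordinate. It uses no derivative of $u$ or $v$. It loses exactly one logarithm, which is admissible as in Yudovich's theorem \cite{Y}.

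\section{Main results}
Throughout, the data satisfy
\begin{equation}\label{data}
\rho_0,\ v_0\ \text{are radial},\qquad 0\leq\rho_0\leq M,\qquad \rho_0\not\equiv0,\qquad |v_0|\leq M,
\end{equation}
where $M$ is arbitrary. Constants may always depend on $N$, $a$ and $\gamma$.

\begin{definition}
A bounded solution on $[0,T)$ is a radial pair $(\rho,v)$, bounded on $[0,T']\times\R^N$ for every $T'<T$, with $\rho\geq0$ and $\n\rho\in L^2_{loc}([0,T)\times\R^N)$, which solves \eqref{sys} in the sense of distributions with initial values $(\rho_0,\rho_0v_0)$.

A weak solution of \eqref{NS} is a distributional solution with initial values $(\rho_0,m_0)$ such that $P(\rho)$, $\rho|u|^2$ and $|\n\sqrt\rho|^2$ are locally integrable up to $t=0$. Here $\rho\n u$ is understood as $\n(\rho u)-2\n\sqrt\rho\otimes\sqrt\rho u$.
\end{definition}

\begin{theorem}\label{th1}
Let $N\geq2$, $\gamma>1$ and $(N-2)\gamma\leq N$. For all data \eqref{data} there is a bounded solution on $[0,\infty)$, and it is the only bounded solution on any interval $[0,T)$. It has the following properties.
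\begin{enumerate}
\item For $t>0$ the density is positive, and $u=m/\rho$ satisfies $\p_tu,\n^2u\in L^q_{loc}((0,\infty)\times\R^N)$ for all $q<\infty$. The pair $(\rho,u)$ is a weak solution of \eqref{NS}.
\item For $2\leq p<\infty$, $0<t\leq T$ and $x_0\in\R^N$,
\begin{equation}\label{bounds}
\big\|\rho+|v|+\sqrt t\,|\n\rho|+\sqrt t\,\rho^{1/p}|u|\big\|_{L^\infty(\R^N)}
+t^{-\frac N2}\int_0^t\!\!\int_{B(x_0,\sqrt t)}\rho|u|^2\leq C(M,T,p).
\end{equation}
\item If $(\rho_0^n,v_0^n)$ satisfy \eqref{data} and $(\rho_0^n,\rho_0^nv_0^n)\to(\rho_0,\rho_0v_0)$ weakly-$*$ in $L^\infty$, then $(\rho^n,m^n)\to(\rho,m)$ locally uniformly in $(0,\infty)\times\R^N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers every $\gamma>1$ in the plane and $1<\gamma\leq3$ in space. One may take for $\rho_0$ the indicator function of any radial set of positive measure. Estimate \eqref{bounds} contains the Koch--Tataru bound on $m$ obtained for short times in \cite{H}.
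\end{remark}

\begin{remark}
The condition $\gamma>1$ is sharp. For $\gamma=1$ no bounded solution exists if $\rho_0$ has compact support, while the solution is global and unique if $\inf\rho_0>0$. Both facts are proved in the Appendix.
\end{remark}

Global existence persists for all the remaining exponents.

\begin{theorem}\label{th2}
Let $(N-2)\gamma>N$ and assume \eqref{data}. There is a unique maximal bounded solution, defined on $[0,T^*)$ with $T^*\geq T_0(M)>0$. On $[0,T]$, $T<T^*$, it has properties 1 and 2, with a constant that also depends on the supremum of $\rho$. It extends to a global weak solution of \eqref{NS} whose density is bounded on $[0,T]\times\{r\geq\delta\}$ for all $T,\delta>0$. If $T^*<\infty$, then $\rho$ is unbounded on $[0,T^*)\times\{r<\delta\}$ for every $\delta>0$.
\end{theorem}

\begin{remark}
In the range of Theorem \ref{th2} we do not decide whether $T^*$ can be finite, and we claim no uniqueness after $T^*$.
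\end{remark}

Both theorems rest on estimates for smooth solutions that involve only $M$. We need them for truncated pressures too. Given $a>0$ and $\gamma>1$, we call $P\in C^\infty(0,\infty)$ \emph{admissible} if
$$P(\rho)=a\rho^\gamma\ \text{ for }\rho\leq1,\qquad P\leq\rho P'\leq\gamma P\ \text{ for }\rho>0 .$$

\begin{theorem}\label{th3}
Let $P$ be admissible. Assume \eqref{data}, $\rho_0>0$, and $\rho_0-\bar\rho,\ v_0\in C_c^\infty$ for some $\bar\rho>0$. Let $T^\sharp$ be the lifespan of the smooth solution of \eqref{NS}.
\begin{enumerate}
\item There is $T_0=T_0(M)\in(0,1)$ such that $T^\sharp>T_0$ and $\rho+|v|\leq C(M)$ on $[0,T_0]$.
\item If $P=a\rho^\gamma$ with $(N-2)\gamma\leq N$, or if $P'$ is bounded, then $T^\sharp=\infty$ and $\rho+|v|\leq C(M,T,P)$ on $[0,T]$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th3} in Section \ref{s3}, Theorem \ref{th1} in Section \ref{s4} and Theorem \ref{th2} in Section \ref{s5}.

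\section{Proof of Theorem \ref{th3}}\label{s3}
By the local theory of hyperbolic--parabolic systems \cite{VH}, there is a unique maximal solution with $(\ln(\rho/\bar\rho),u)\in C([0,T^\sharp);H^s)$ for all $s$. It is radial, by uniqueness and the invariance of \eqref{NS} under $O(N)$.

Set $h(\rho)=\int_0^\rho P(s)s^{-2}ds$ and $\Pi=\rho h$, so that $\p_t\Pi+\dv(\Pi u)=-P\dv u$. Since $P/\rho^\gamma$ is nonincreasing and $P(s)/s^2\leq P'(s)/s\leq P'(s)(a/P(s))^{1/\gamma}$, we have
\begin{equation}\label{press}
P'\leq a\gamma\rho^{\gamma-1},\quad P\leq(\gamma-1)\Pi,\quad h\leq CP^{1-\frac1\gamma},\quad |\n\sqrt P|^2\leq\frac\gamma4\rho P'|v-u|^2 .
\end{equation}

\subsection*{A pointwise regularizing effect}
Let $\F f=\p_tf-\D f+\dv(fv)$, and let $\G_t$ be the heat kernel. We use the following result of Aronson \cite{A}.

\begin{lemma}\label{aron}
If $|v|\leq\Lambda$, then $\F$ has a fundamental solution $Z$, and for some $C_0=C_0(N)$,
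$$C_0^{-1}\G_{(t-s)/C_0}(x-z)\leq Z(t,x;s,z)\leq C_0\G_{C_0(t-s)}(x-z),\qquad 0<t-s\leq\Lambda^{-2}.$$
Bounded solutions of $\F f=0$ are represented by $Z$, and a bounded subsolution lies below the solution with the same initial value.
\end{lemma}

We have $\F\rho=0$ and $\F(\rho f)=\rho D_tf-\dv(\rho\n f)$. Hence \eqref{uv} gives, for $p\geq2$,
\begin{equation}\label{up}
\F(\rho|u|^p)+p\rho|u|^{p-2}|\n u|^2\leq p\rho P'|u|^{p-2}u\cdot(u-v).
\end{equation}

\begin{lemma}\label{smooth}
Suppose that $\rho\leq R$, $|v|\leq\Lambda$ and $P'(\rho)\leq\Lambda^2$ on $[0,t]\times\R^N$. Then for $p\geq2$ and $x_0\in\R^N$,
$$(\rho|u|^p)(t,x_0)\leq C_pR(\Lambda+t^{-\frac12})^p,\qquad \int_0^t\!\!\int_{B(x_0,\sqrt t)}\rho|u|^2\leq CRt^{\frac N2}(1+t\Lambda^2).$$
\end{lemma}

\begin{proof}
For the first bound, let $\tau=\min(t,\Lambda^{-2})$ and rescale $[t-\tau,t]$ parabolically to $[0,1]$. This multiplies $u,v$ by $\sqrt\tau$ and $P$ by $\tau$, so we may assume $t=\Lambda=1$.

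Let $\va=e^{-\langle x-x_0\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Multiplying $\rho u=\rho v-\n\rho$ by $\va|u|^pu$ and integrating by parts gives
$$\int\va\rho|u|^{p+2}\leq2\int\va\rho|u|^{p+1}+C\int\va\rho|u|^p|\n u| .$$
By Young's inequality,
$$\int\va\rho|u|^{p+2}\leq CR+C\int\va\rho|u|^{p-2}|\n u|^2 .$$
The right side of \eqref{up} is at most $2p\rho(1+|u|^p)$. So, by H\"older's inequality, $J=R^{-1}\int\va\rho|u|^p$ satisfies
$$J'+cJ^{1+2/p}\leq C(1+J).$$
Thus $J(1/2)\leq C$, whatever the value of $J(0)$. The function $e^{-2pt}\rho(1+|u|^p)$ is a subsolution for $\F$, and Lemma \ref{aron} on $[1/2,1]$ gives $(\rho|u|^p)(1,x_0)\leq CR(1+J(1/2))$.

For the second bound let $\beta(\rho)=\rho\ln(\rho/R)-\rho$, so that $|\beta|+|\rho\beta'|\leq CR$. For a cut-off $\va$ at scale $\sqrt t$ around $x_0$,
$$\frac d{ds}\int\va\beta+\int\va\frac{|\n\rho|^2}\rho=\int\big(\beta\D\va+\va\, v\cdot\n\rho+\rho\beta'v\cdot\n\va\big).$$
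We apply Young's inequality, integrate over $[0,t]$, and use $\rho|u|^2\leq2\rho|v|^2+2|\n\rho|^2/\rho$.
\end{proof}

\subsection*{Continuation and uniform bounds for short time}
The smooth solution continues as long as $\rho$ and $v$ stay bounded. Indeed, suppose they are bounded on $[0,T^\sharp)$ with $T^\sharp<\infty$. Lemma \ref{aron} bounds $1/\rho$, and Lemma \ref{smooth} then bounds $u$. Hence $\ell=\ln(\rho/\bar\rho)$ and $\n\ell=v-u$ are bounded. Interior $L^q$ estimates \cite{LSU} for
\begin{equation}\label{und}
\p_tu-\D u+(2u-v)\cdot\n u=P'(\rho)(u-v)
\end{equation}
bound $\n u$. Now apply the usual product and commutator estimates to $D_t\ell+\dv u=0$ and $D_tu-\D u=\n\ell\cdot\n u-P'\n\ell$. They give $\frac d{dt}\|(\ell,u)\|_{H^s}^2\leq C\|(\ell,u)\|_{H^s}^2$, which contradicts maximality.

Let $R=2C_0M$ and $\Lambda=M+2+(a\gamma R^{\gamma-1})^{1/2}$. As long as $t\leq\Lambda^{-2}$, $\rho\leq R$ and $|v|\leq\Lambda$, Lemma \ref{aron} gives $\rho\leq R/2$. Lemma \ref{smooth} with $p\geq1/(\gamma-1)$ gives
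\begin{equation}\label{force}
P'(\rho)|u|+|\n P|/\rho\leq C(M)t^{-1/2}.
\end{equation}
Since $D_t|v|\leq P'|u|$, we get $|v|\leq M+2C(M)\sqrt t$. A continuity argument proves the first assertion of Theorem \ref{th3}. By Lemma \ref{smooth} we also have
\begin{equation}\label{start}
\rho(1+|u|+|v|)^p\leq C(M,p)\quad\text{at }t=T_0,\ \text{for all }p<\infty .
\end{equation}

\subsection*{Uniformly local energy estimates}
Fix $T\geq1$, let $I=[T_0,T]\cap[0,T^\sharp)$, and set
$$\mathsf e=\rho(1+|u|^2+|v|^2)+\Pi,\qquad \mathsf d=\rho|\n u|^2+|\n\sqrt P|^2 .$$

\begin{proposition}\label{uloc}
For every admissible $P$ and every $\delta\in(0,1]$,
$$\sup_I\int_{r<1/\delta}\mathsf e+\int_I\int_{r<1/\delta}\mathsf d+\sup_{I\times\{r\geq\delta\}}\rho+\int_I\int_{\delta<r<1/\delta}\rho|u|^3\leq C(M,T,\delta).$$
\end{proposition}

\begin{proof}
Let $L\geq T$ be a length to be chosen. Until it is fixed, no constant depends on it. Let $S_j=\{jL\leq r<(j+1)L\}$ for $j\geq0$, and
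$$E(t)=1+\sup_j\frac1{|S_j|}\Big(\sup_{[T_0,t]}\int_{S_j}\mathsf e+\int_{T_0}^t\int_{S_j}\mathsf d\Big).$$
This function is continuous and nondecreasing, and $E(T_0)\leq C$ by \eqref{start}.

\medskip\noindent{\it Step 1: the pressure outside $S_0$.}
For $j\geq1$ the weight $r^{N-1}$ is comparable to a constant on $S_j$. Integrating $\p_rP=2\sqrt P\,\p_r\sqrt P$ in $r$ gives
$$\sup_{S_j}P\leq CE+CLE^{1/2}\Big(\frac1{|S_j|}\int_{S_j}\mathsf d\Big)^{1/2}.$$
Thus $\int_{T_0}^t\sup_{S_j}P^2\leq CL^2E(t)^2$. Put $A_j=\sup_{S_j}h^2$. By \eqref{press} and H\"older's inequality,
\begin{equation}\label{Aj}
\int_{T_0}^tA_j\leq CT^{1/\gamma}L^{2-2/\gamma}E(t)^2,\qquad j\geq1 .
\end{equation}

\noindent{\it Step 2: a cut-off depending on the velocity.}
Fix $i\geq0$ and set
$$b_j=1+\min(j,|j-i|),\qquad \kappa(x)=L+\min(r,|r-iL|).$$
Then $Lb_j/2\leq\kappa\leq2Lb_j$ on $S_j$, $|S_j|\leq C|S_i|b_j^{N-1}$, and $\sum_jb_j^{-3/2}\leq C$. Let $U$ be the union of the $S_j$ with $b_j\leq2$. Choose a smooth radial $\va$ supported in $U$ with
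$$0\leq\va\leq1,\qquad \va=1\ \text{on }S_0\cup S_i,\qquad |\n\va|^2\leq C\va/L^2 .$$

Fix $k\geq\max(4N+2,4\gamma)$. Let $\theta(s)=\min(s,1)^k$, and define $\Gamma$ by $\Gamma''=\theta$ and $\Gamma(0)=\Gamma'(0)=0$. For $\xi\in\R^N$ put
$$g(x,\xi)=\kappa^2\Gamma(|\xi|/\kappa),\qquad G(x,\xi)=\tfrac12\va|\xi|^2+(1-\va)g(x,\xi).$$
Direct computation shows that $\Gamma'$ is comparable to $s\theta$ and $\Gamma$ to $s^2\theta$. It also gives $0\leq s-\Gamma'\leq1$ and $|\Gamma'-s\Gamma''|\leq\min(s,1)\theta$. By integration, $0\leq s^2/2-\Gamma\leq s$ and $|2\Gamma-s\Gamma'|\leq s\theta$. Therefore, with $\theta=\theta(|\xi|/\kappa)$,
\begin{equation}\label{g}
\begin{gathered}
c\theta|\xi|^2\leq g\leq\theta|\xi|^2,\qquad c\theta\,\mathrm{Id}\leq g_{\xi\xi}\leq\theta\,\mathrm{Id},\\
|g_\xi|+|g_x|+|g_{x\xi}|\leq C\theta|\xi|,\qquad 0\leq\tfrac12|\xi|^2-g\leq\kappa|\xi| .
\end{gathered}
\end{equation}
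In particular $G\geq g$. As $\kappa|\n\va|\leq C1_U$, we also have
\begin{equation}\label{G}
|G_x|\leq C(1_U+\theta)|\xi|,\qquad |G_{x\xi}|\leq C\big(|\n\va|+(1-\va)\theta\big)|\xi| .
\end{equation}
Finally, since $\theta$ is nondecreasing,
\begin{equation}\label{mix}
\theta(|\xi|/\kappa)\,|\xi|\,|\xi'|\leq C\big(g(x,\xi)+g(x,\xi')\big).
\end{equation}

\noindent{\it Step 3: the energy inequality.}
From now on we omit the argument $x$, and $\theta$ means $\theta(|u|/\kappa)$. Define
$$H=\int\rho G(u)+\rho G(v)+\va(\rho+2\Pi).$$
Then $\int_{S_i}\mathsf e\leq2H$. Also $H(T_0)\leq C|S_i|$, by \eqref{start} and $g\leq|\xi|^{k+2}\kappa^{-k}$.

We differentiate $H$ using \eqref{uv}, and write
$$G_\xi(v)\cdot\n P=G_\xi(u)\cdot\n P+\rho P'(v-u)\cdot\big(G_\xi(v)-G_\xi(u)\big).$$
After integration by parts, the terms $2\va P\dv u$ cancel and we obtain
\begin{align*}
H'&+\int\va\rho|\n u|^2+(1-\va)\rho\sum_l g_{\xi\xi}(u)\p_lu\cdot\p_lu+\rho P'(v-u)\cdot\big(G_\xi(v)-G_\xi(u)\big)\\
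&=\int\rho u\cdot\big(G_x(u)+G_x(v)\big)+(\rho+2\Pi)u\cdot\n\va\\
&\quad+\int(2P\,\mathrm{Id}-\rho\n u):G_{x\xi}(u)+2(1-\va)P\,g_{\xi\xi}(u):\n u .
\end{align*}
By \eqref{g} and \eqref{press}, the integral on the left is at least $c\int(\va\,\mathsf d+\theta\rho|\n u|^2)$. By \eqref{G} and \eqref{mix}, the first term on the right contributes at most $C\int_U\mathsf e+CH$. The other integrands are bounded by a constant times
$$\rho|u||\n\va|(1+h+|\n u|)+(1-\va)\theta\rho\big(|u||\n u|+h|u|+h|\n u|\big).$$
Young's inequality and $\int_U\mathsf e\leq C|S_i|E$ give
$$H'+c\int(\va\,\mathsf d+\theta\rho|\n u|^2)\leq C(H+|S_i|E)+C\int_{r\geq L}\rho h^2\big(|\n\va|^2+\theta\big).$$

For every $\sigma>0$ we have $\theta(s)\leq\sigma^{-2}s^2\theta(s)+\sigma^k$. Taking $\sigma=L^{-2/k}b_j^{-1/4}$ yields
$$|\n\va|^2+\theta\leq CL^{\frac4k-2}b_j^{-3/2}g(u)+CL^{-2}b_j^{-k/4}\qquad\text{on }S_j .$$
Moreover $\int_{S_j}\rho\leq C|S_i|b_j^{N-1}E$ and $N-1-k/4\leq-3/2$. Setting $\alpha=L^{\frac4k-2}\sum_{j\geq1}b_j^{-3/2}A_j$, we arrive at
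\begin{equation}\label{H}
H'+c\int(\va\,\mathsf d+\theta\rho|\n u|^2)\leq C(1+\alpha)(H+|S_i|E).
\end{equation}
By \eqref{Aj} and $k\geq4\gamma$, we have $\int_{T_0}^t\alpha\leq C(T/L)^{1/\gamma}E(t)^2$.

\medskip\noindent{\it Step 4: choice of $L$.}
As long as $(T/L)^{1/\gamma}E(t)^3\leq1$, we have $\int_{T_0}^t\alpha\leq\int_{T_0}^t\alpha E\leq C$. Apply Gronwall's lemma to \eqref{H}, divide by $|S_i|$ and take the supremum over $i$. This gives $E(t)\leq C(M,T)(1+\int_{T_0}^tE)$. Hence $E(t)\leq E_*$, where $E_*=E_*(M,T)$ does not depend on $L$. We take $L=T(2E_*)^{3\gamma}$, and by continuity $E\leq E_*$ on $I$.

This bounds the first two terms in the Proposition. Since $\rho+|\n\sqrt\rho|^2\leq\mathsf e$, the one-dimensional Sobolev inequality on each $S_j\cap\{r\geq\delta\}$ bounds the third.

\medskip\noindent{\it Step 5: the cubic term.}
We use a multiplier that is odd in the velocity, in the spirit of \cite{LPT,CP}. Take $i=0$. By \eqref{H}, $\sup_IH+\int_I\int\theta\rho|\n u|^2\leq C$. Let $\omega(r)=\int_0^r1_{[\delta,1/\delta]}$, view $u,v$ as scalars, and set $B(r,\xi)=\omega(r)\,\mathrm{sgn}(\xi)g(r,\xi)$. By \eqref{uv},
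$$\frac d{dt}\int\rho B(u)=\int\rho uB_r-\rho\,\p_ru\,(B_{\xi\xi}\p_ru+B_{r\xi})-\rho B_\xi\Big(\frac{N-1}{r^2}u+P'(\rho)(v-u)\Big).$$
On $\{r\geq\delta\}$, $P'(\rho)$ is bounded. So by \eqref{g} and \eqref{mix} the right side equals $\int\omega'\rho|u|g(u)$ up to an error at most $C_\delta(H+\int\theta\rho|\n u|^2)$. Integrating over $I$ bounds $\int_I\int\omega'\rho|u|g(u)$. We conclude because $|u|^3\leq C(1+|u|g(u))$ for $r\leq1/\delta$.
\end{proof}

\subsection*{The sound speed near the origin}
Under either assumption of the second part of Theorem \ref{th3}, we claim that
\begin{equation}\label{sound}
2P'(\rho)\leq\frac{N-1}{r^2}+f(t),\qquad f\geq0,\qquad\int_If\leq C(M,T,P).
\end{equation}
This is clear if $P'$ is bounded. Let $P=a\rho^\gamma$ with $(N-2)\gamma\leq N$, that is, $\nu=2/(\gamma-1)\geq N-2$. For $r\geq1$, $\rho$ is bounded by Proposition \ref{uloc}. For $r\leq1$, the radial Sobolev inequality gives
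$$P(\rho)\leq Cr^{-\nu}f_0(t),\qquad f_0=\|\sqrt P\|^2_{H^1(B(0,1))},$$
and $\int_If_0\leq C$ by Proposition \ref{uloc}. At a point where $2P'>(N-1)/r^2$ we have $\rho\geq cr^{-\nu}$, and therefore $P'=\gamma P/\rho\leq Cf_0$. This proves \eqref{sound}.

\subsection*{$L^\infty$ estimates on $\rho$ and $v$}
Fix $T'\in I$ and let $\Lambda=1+\sup_{[T_0,T']\times\R^N}|v|$. The constants below do not depend on $T'$ or $\Lambda$. To \eqref{up} we add
$$\p_t(\rho|v|^p)+\dv(\rho u|v|^p)=p\rho P'|v|^{p-2}v\cdot(u-v).$$
Since $|u|^{p-1}|v|+|u||v|^{p-1}\leq|u|^p+|v|^p$, the sum of the right sides is at most $2p\rho P'|u|^p$. By \eqref{sound} and \eqref{geom},
$$\F\big(\rho(1+|u|^p)\big)+\p_t(\rho|v|^p)+\dv(\rho u|v|^p)\leq pf\rho|u|^p .$$
We test with $\va=e^{-\langle(x-x_0)/\Lambda\rangle}$, which satisfies $|\D\va|+|v||\n\va|\leq C\va$. The flux $\rho|u||v|^p|\n\va|$ is then at most $C\va\rho|u||v|^{p-1}$. Gronwall's lemma and \eqref{start} give
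$$\sup_{[T_0,T']}\ \sup_{x_0}\int_{B(x_0,1)}\rho(1+|u|+|v|)^p\leq C_p\Lambda^N .$$
The power of $\Lambda$ here does not depend on $p$.

As $p\n\rho^{1/p}=\rho^{1/p}(v-u)$, Morrey's inequality with $p=N+1$ gives
\begin{equation}\label{rhoL}
\rho\leq C\Lambda^N .
\end{equation}
Hence, for every $p$, the norm of $\rho(1+P')(1+|u|+|v|)^p$ in $L^{2N}(B(x_0,1))$ is at most $C_p\Lambda^{N\gamma}$. By \eqref{up}, $w=\rho|u|^p$ satisfies
$$\p_tw-\D w\leq-\dv(wv)+p\rho P'(|u|+|v|)^p .$$
The operators $e^{\tau\D}$ and $\n e^{\tau\D}$ map uniformly local $L^{2N}$ to $L^\infty$ with norm at most $C(1+\tau^{-3/4})$. So Duhamel's formula and \eqref{start} give $w\leq C_p\Lambda^{N\gamma}$. We fix $p\geq\max(2N\gamma,1/(\gamma-1))$ and get
$$W:=\sup_{[T_0,T']\times\R^N}\rho^{1/p}|u|\leq C\Lambda^{1/2}.$$

Consider the inequality $D_t|v|\leq P'(\rho)(|u|-|v|)$ at a point where $|v|>W$. If $\rho\geq1$, then $|u|\leq W$ and the right side is negative. If $\rho\leq1$, it is at most $a\gamma\rho^{\gamma-1}|u|\leq a\gamma W$. Therefore $\Lambda\leq C(1+W)\leq C\Lambda^{1/2}$, so $\Lambda\leq C$. Together with \eqref{rhoL} and the continuation criterion, this proves Theorem \ref{th3}.\hfill$\Box$

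\section{Proof of Theorem \ref{th1}}\label{s4}
We prove local existence and uniqueness for every admissible $P$. We prove all of Theorem \ref{th1} for the pressures in the second part of Theorem \ref{th3}.

\subsection*{Existence and regularity}
Mollify the data radially, cut them off at $r=n$ and add $1/n$ to the density. The resulting data are bounded by $M+1$ and converge almost everywhere. Let $T=T_0(M+1)$ in general, and let $T$ be arbitrary when the second part of Theorem \ref{th3} applies. By that theorem and Lemma \ref{smooth}, the smooth solutions $(\rho_n,v_n)$ satisfy \eqref{bounds} on $(0,T]$ uniformly in $n$.

By \eqref{sys} and \eqref{mom}, $\rho_n$ and $m_n$ solve heat equations whose right sides are divergences of functions that are uniformly bounded away from $t=0$. They are therefore locally equicontinuous for $t>0$. Along a subsequence, $(\rho_n,m_n)\to(\rho,m)$ locally uniformly for $t>0$, and $v_n\to v$ weakly-$*$. Since $|m_n|\leq Ct^{-1/2}$, every term of \eqref{sys} passes to the limit up to $t=0$. We obtain a bounded solution, which is global in the second case by a diagonal argument.

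By Lemma \ref{aron}, $\rho>0$ for $t>0$. Hence $u_n\to u$ locally uniformly, and \eqref{bounds} passes to the limit, as does \eqref{force} for small times. The coefficients of \eqref{und} are locally bounded uniformly in $n$, so $\p_tu,\n^2u\in L^q_{loc}$. Finally $m\otimes v=\rho u\otimes u+2\n\sqrt\rho\otimes\sqrt\rho u$, so \eqref{mom} is the momentum equation of \eqref{NS}. This proves properties 1 and 2.

The same compactness argument applies to the sequence in property 3, which therefore follows from uniqueness.

\subsection*{The mass coordinate}
Let $(\rho,v)$ be any bounded solution. We work on a time interval $[0,T]$, $T\leq1$, on which $\rho,|v|\leq V$ with $V\geq1$. Constants may depend on $V$. By \eqref{sys}, $\rho$ and $\rho v$ are weakly-$*$ continuous in time. Define
\begin{gather*}
y(t,r)=\int_0^r\rho\,\sigma^{N-1}d\sigma,\qquad\psi(t,r)=\int_0^r\rho v\,\sigma^{N-1}d\sigma,\\
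Q(t,r)=\int_0^r\p_\sigma P\,\sigma^{N-1}d\sigma=r^{N-1}P-(N-1)\int_0^rP\sigma^{N-2}d\sigma .
\end{gather*}
The function $y$ is continuous, with $\p_ry=r^{N-1}\rho$ and $\p_ty=-r^{N-1}m$. Testing $\F\rho=0$ with $e^{-\varepsilon\langle x\rangle}$ and letting $\varepsilon\to0$ shows that $y_\infty=y(t,\infty)\in(0,\infty]$ does not depend on $t$.

For $t>0$, Lemma \ref{aron} shows that $y(t,\cdot)$ is a homeomorphism onto $[0,y_\infty)$. We may thus write
$$\psi=\Psi(t,y),\qquad Q=\Q(t,y).$$
Since $|\p_r\psi|\leq V\p_ry$, the function $\Psi(t,\cdot)$ is $V$-Lipschitz, and it is also well defined for $t=0$. The function $\Q(t,\cdot)$ is continuous for almost every $t$.

\begin{lemma}\label{mass}
For $0\leq z<y_\infty$,
\begin{equation}\label{lag}
\Psi(t,z)=\Psi(0,z)-\int_0^t\Q(s,z)\,ds .
\end{equation}
Moreover, for $A\geq V$, $r>0$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{move}
y(t,r)\leq y\big(s,r+1+2A(t-s)\big)+Ce^{-A}e^{r+2At}.
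\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty([0,y_\infty))$. The function $\zeta(y)$ is continuous and of class $H^1$ in $(t,r)$. Its support is bounded, by compactness of $[0,T]$. Multiplied by a cut-off that vanishes for $r<\delta/2$ and equals $1$ for $r>\delta$, it is an admissible test function in
$$\p_t(r^{N-1}\rho v)+\p_r(r^{N-1}mv)+\p_rQ=0 .$$
The derivative of the cut-off contributes at most
$$C\delta^{-1}\int_0^t\!\!\int_{|x|<\delta}|m|\,dx\,ds\leq C\delta^{\frac N2-1}\|m\|_{L^2((0,t)\times B(0,\delta))},$$
which tends to $0$ with $\delta$. Since $\rho v\,\p_ty+mv\,\p_ry=0$, we are left with
\begin{equation}\label{zeta}
\Big[\int\zeta(y)\p_r\psi\,dr\Big]_0^t=-\int_0^t\!\!\int\zeta(y)\p_rQ\,dr\,ds .
\end{equation}
Integrating by parts and setting $z=y$ gives \eqref{lag} tested against $\zeta'$. Every function in $C_c^\infty(0,y_\infty)$ is such a derivative, and both sides of \eqref{lag} are continuous in $z$. This proves \eqref{lag}.

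Next, the function $\phi(s,x)=\min\{1,\exp(-A(|x|-r-2A(t-s)))\}$ satisfies $\p_s\phi+\D\phi+V|\n\phi|\leq0$ in the sense of distributions, and so do its mollifications. Hence $\int\rho\phi\,dx$ is nonincreasing in time. With $r_1=r+2A(t-s)$ this gives
$$y(t,r)\leq y(s,r_1+1)+V\int_{r_1+1}^\infty e^{-A(\sigma-r_1)}\sigma^{N-1}d\sigma,$$
and \eqref{move} follows.
\end{proof}

\subsection*{Uniqueness}
Let $(\rho_1,v_1)$ be any bounded solution, and let $(\rho_2,v_2)$ be the solution constructed above from the same data. Both have the same $y_\infty$ and the same $\Psi(0,\cdot)$. We take $T$ so small that \eqref{force} holds for the second solution. Since $\p_z\Q=\p_rP/\rho$, this means
\begin{equation}\label{lipQ}
|\p_z\Q_2(s,z)|\leq Cs^{-1/2}.
\end{equation}
We write $\delta\rho=\rho_1-\rho_2$, and similarly for the other quantities. Let $A\geq V$ and $\lambda=KA$, where $K\geq4$ will be chosen. Define the finite number
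$$X=e^{-A}+\sup_{t\leq T,\ r>0}e^{-r-\lambda t}|\delta\psi(t,r)| .$$
The constants below are independent of $A$ and $K$.

\medskip\noindent{\it Step 1: pointwise estimates.}
Let $S=r^{1-N}\delta\psi\;\hat x\otimes\hat x$. Then $\dv S=\delta(\rho v)$ is bounded and $|S|\leq Cr$. Also $|S|\leq Xe^{\lambda t}w$ with $w=r^{1-N}e^r$. By \eqref{sys},
$$\delta\rho=\dv Y,\qquad Y(t)=-\int_0^te^{(t-s)\D}\dv S\,ds,\qquad\delta y=r^{N-1}Y\cdot\hat x .$$
The maximal function of $r^{1-N}$ is at most $Cr^{1-N}$, and $e^{|z|}\leq e^{|x|}e^{|x-z|}$. Hence $|\n^j\G_\tau|*w\leq C\tau^{-j/2}w$ for $\tau\leq1$ and $j=1,2$. It follows that
\begin{equation}\label{dy}
|\delta y(t,r)|\leq C\lambda^{-1/2}Xe^{r+\lambda t},\qquad r^{N-1}|\delta\rho(t,r)|\leq CAXe^{r+\lambda t}.
\end{equation}
For the second bound we split the time integral. The part $t-s<e^{-2A}$ contributes at most $Ce^{-A}$ to $|\delta\rho|$, because $\dv S$ is bounded. On the rest we use $j=2$ and $\int_{e^{-2A}}^1d\tau/\tau=2A$.

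\medskip\noindent{\it Step 2: an integral estimate near the origin.}
The formula for $Q$ and \eqref{dy} give
\begin{equation}\label{dQ}
|\delta Q(s,r)|\leq CAXe^{r+\lambda s}+Cb(s),\qquad b(s)=\int_{|x|<1}\frac{|\delta\rho(s,x)|}{|x|}\,dx .
\end{equation}
Estimating $b$ by \eqref{dy} would cost a second factor $A$, so we argue differently. Let $q=N/(N-1)$. Splitting at $r=e^{-A}$, we find
$$\|S(s)\|_{L^q(B(0,2))}\leq CA^{1/q}Xe^{\lambda s},\qquad b(s)\leq Ce^{-A}+CA^{1/N}\|\delta\rho(s)\|_{L^q(B(0,1))}.$$
On $B(0,1)$, the part $S1_{r\geq2}$ contributes at most $CXe^{\lambda s}$ to $|\delta\rho(s)|$. To the part $S1_{r<2}$ we apply maximal regularity \cite{LSU}: the map $F\mapsto\int_0^t\n^2e^{(t-s)\D}F\,ds$ is bounded on $L^q(\R_+\times\R^N)$. Thus, for all $t\leq T$,
$$\|\delta\rho\|_{L^q((0,t)\times B(0,1))}\leq C(A/\lambda)^{1/q}Xe^{\lambda t}.$$
We use H\"older's inequality on each interval $[t-\frac{j+1}\lambda,t-\frac j\lambda]\cap[0,t]$ and sum the resulting geometric series. Since $1/q+1/N=1$, we obtain
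\begin{equation}\label{b}
\int_0^tb\leq Ce^{-A}+C\frac A\lambda Xe^{\lambda t}.
\end{equation}

\noindent{\it Step 3: conclusion.}
Fix $(t,r)$. Let $\eta=Ce^{-A}e^{r+\lambda t}$ with the constant of \eqref{move}, and let $z=(y_1(t,r)-\eta)_+$. Since the $\Psi_i(t,\cdot)$ are $V$-Lipschitz, \eqref{lag} gives
$$|\delta\psi(t,r)|\leq V|\delta y(t,r)|+2V\eta+\int_0^t|\Q_1(s,z)-\Q_2(s,z)|\,ds .$$
By \eqref{move}, for each $s\leq t$ there is $r_s\leq r+1+\lambda(t-s)/2$ with $y_1(s,r_s)=z$. Then
$$\Q_1(s,z)-\Q_2(s,z)=\delta Q(s,r_s)+\Q_2(s,y_2(s,r_s))-\Q_2(s,y_1(s,r_s)).$$
By \eqref{lipQ}, \eqref{dy} and \eqref{dQ}, its modulus is at most
$$C\big(A+(\lambda s)^{-1/2}\big)Xe^{r+\lambda t}e^{-\lambda(t-s)/2}+Cb(s).$$
Integrating in $s$ and using \eqref{b}, we find
$$X\leq Ce^{-A}+C\big(\lambda^{-1/2}+A/\lambda\big)X\leq Ce^{-A}+CK^{-1/2}X .$$
Fix $K$ with $CK^{-1/2}\leq1/2$. Then $|\delta\psi(t,r)|\leq Ce^re^{A(Kt-1)}$ for all $A\geq V$. Letting $A\to\infty$ gives $\delta\psi=0$, and hence $\delta\rho=0$, for $t<\min(T,1/K)$.

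So two bounded solutions with the same data agree for a short time. By weak-$*$ continuity we can restart at the last time up to which they agree, so they agree on their whole common interval. This completes the proof of Theorem \ref{th1}.\hfill$\Box$

\section{Proof of Theorem \ref{th2}}\label{s5}
Section \ref{s4} gives a unique maximal bounded solution $(\rho,v)$ on $[0,T^*)$. Let $P_n$ be an admissible pressure that equals $a\rho^\gamma$ on $[0,n]$ and is linear on $[2n,\infty)$. Since $P_n'$ is bounded, Section \ref{s4} gives a global bounded solution $(\rho_n,v_n)$ with pressure $P_n$ and the same data.

By uniqueness, $(\rho_n,v_n)=(\rho,v)$ as long as $\rho\leq n$. This gives properties 1 and 2 before $T^*$. It also shows that $\rho$ is unbounded on $[0,T^*)$ if $T^*<\infty$. Otherwise $v$ would be bounded as well, and the solution could be continued.

By lower semicontinuity, the $(\rho_n,u_n)$ satisfy Proposition \ref{uloc} uniformly in $n$. On $[0,T_0]$ they do not depend on $n$ for large $n$. On $[T_0,T]$ we pass to the limit following the scheme of Mellet and Vasseur \cite{MV}. All norms below are local in space.

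The densities $\rho_n$ are bounded in $L^\infty_tW^{1,1}_x$. Since $\n m_n=\rho_n\n u_n+2\n\sqrt{\rho_n}\otimes\sqrt{\rho_n}u_n$, the momenta are bounded in $L^2_tW^{1,1}_x$. By \eqref{NS}, $\p_t\rho_n$ and $\p_tm_n$ are divergences of functions bounded in $L^2_tL^1_x$. By the Aubin--Lions lemma, a subsequence of $(\rho_n,m_n)$ converges in $L^1$ and almost everywhere. The limit extends $(\rho,m)$, and we keep this notation for it.

The sequence $\sqrt{P_n(\rho_n)}$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/N}$. Hence $P_n(\rho_n)\to a\rho^\gamma$ in $L^1$.

Set $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. We claim that $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in $L^2$. On $\{\delta<r<1/\delta\}$ this sequence is bounded in $L^3$, and it converges almost everywhere where $\rho>0$. On the part of this set where $\rho=0$,
$$\iint\rho_n|u_n|^2\leq\Big(\iint\rho_n\Big)^{1/3}\Big(\iint\rho_n|u_n|^3\Big)^{2/3}\to0 .$$
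Near the origin, \eqref{geom} gives $\iint_{r<\delta}\rho_n|u_n|^2\leq\delta^2\iint_{r<1}\rho_n|\n u_n|^2\leq C\delta^2$. The claim follows.

Since also $\n\sqrt{\rho_n}\to\n\sqrt\rho$ weakly in $L^2$, all the terms of \eqref{NS} converge. The limit is a global weak solution. By Proposition \ref{uloc}, its density is bounded on $[0,T]\times\{r\geq\delta\}$. In particular, if $T^*<\infty$, the density is unbounded on $[0,T^*)\times\{r<\delta\}$ for every $\delta>0$.\hfill$\Box$

\section*{Appendix}
Here $P=a\rho$. The proofs of Lemmas \ref{smooth} and \ref{mass} and of the continuation criterion apply without change.

Suppose first that $\inf\rho_0>0$. We approximate the data by smooth data with the same lower bound on the density. Lemma \ref{aron} preserves a lower bound for $t\leq\Lambda^{-2}$, so Lemma \ref{smooth} again gives \eqref{force} and the first part of Theorem \ref{th3}. It also bounds $u(T_0)$. The maximum principle for \eqref{und} and the equation $D_tv=a(u-v)$ give $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\leq Ce^{2at}$ for $t\geq T_0$. Lemma \ref{aron} then bounds $\rho$ and $1/\rho$ on finite time intervals. Section \ref{s4} now yields a unique global bounded solution.

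Suppose next that $\rho_0$ is supported in $\{r\leq R_0\}$ and that a bounded solution exists up to some time $t>0$. Take $\zeta\geq0$ in $C_c^\infty(0,y_\infty)$ with $\int\zeta=1$, and set $\Phi(z)=\int_z^{y_\infty}\zeta$. We have $|\int\zeta(y)\p_r\psi\,dr|\leq V$ and $\p_rQ=a(\p_r\psi+\p_ty)$. Hence \eqref{zeta} gives
$$\int_0^\infty\Phi(y(t,r))\,dr\leq\int_0^\infty\Phi(y(0,r))\,dr+\frac{2V}a+Vt\leq R_0+\frac{2V}a+Vt .$$
By Lemma \ref{aron}, $y(t,r)<y_\infty$ for every $r$. When the support of $\zeta$ tends to $y_\infty$, the left side therefore tends to infinity, a contradiction.

\end{document}
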